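# Positivity of energy in representations of conformal nets, by a scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weiner proved that every locally normal representation of a conformal net on the circle has positive energy. We give a short proof at full strength. We cut off the translation vector field smoothly and dilate the cutoff. The remainder stays in one fixed local algebra, so it disappears in every representation, while the lower bound for the cutoff energy scales to zero. We also give short proofs of two other principal theorems of Weiner's thesis: the diffeomorphism symmetry is unique, and Möbius covariant subnets are conformal.

## 1. Results and previous work

An *interval* is a nonempty, nondense open arc $I\subset S^1$, and $I'$ is the interior of its complement. A *Möbius covariant net* is an isotone, local family of von Neumann algebras $\mathcal A(I)$. It is covariant under a positive energy representation $U$ of the Möbius group Möb, which has a unique invariant ray $\mathbb C\Omega$, and the unit vector $\Omega$ is cyclic for the net.

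The net is *conformal* if $U$ extends to a strongly continuous projective representation of $\mathrm{Diff}^+(S^1)$ such that $U(\gamma)\mathcal A(I)U(\gamma)^*=\mathcal A(\gamma I)$, and $U(\gamma)$ commutes with $\mathcal A(I)$ whenever $\gamma|_I=\mathrm{id}$.

A *representation* $\pi$ is a family of normal representations $\pi_I$ of the $\mathcal A(I)$ on one Hilbert space, compatible with inclusions. Put $\mathcal M=\bigvee_I\pi_I(\mathcal A(I))$.

Let $G$ be the universal cover of Möb. For $n\ge1$, let $p_n$ be the covering map from $G$ onto the group of diffeomorphisms $\gamma$ satisfying $\gamma(z)^n=\varphi(z^n)$ for some $\varphi\in$ Möb. It sends the lifted rotation $\rho_\alpha$ to the rotation by $\alpha/n$. An *inner implementation of level $n$* is a strongly continuous unitary representation $V_n:G\to\mathcal M$ such that

$$V_n(g)\,\pi_I(y)\,V_n(g)^*=\pi_{\gamma I}\big(U(\gamma)yU(\gamma)^*\big),\qquad \gamma=p_n(g),\ y\in\mathcal A(I).$$

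The main theorem is the following ([W05, §6.4], published as [W06, Theorem 3.8]).

**Theorem 1.** *In every representation of a conformal net, every inner implementation, of any level, has a nonnegative generator of rotations.*

We assume no irreducibility, separability, finite index, split property or regularity. We also prove the following two theorems of [W05, §§6.1–6.2]. They are not needed for Theorem 1.

**Theorem 2.** *A Möbius covariant net has at most one extension of $U$ making it conformal.*

**Theorem 3.** *Let $\mathcal B$ be a Möbius covariant subnet of a conformal net $\mathcal A$. Then $U(\gamma)\mathcal B(I)U(\gamma)^*=\mathcal B(\gamma I)$ for all $\gamma\in\mathrm{Diff}^+(S^1)$, and the restriction of $\mathcal B$ to its vacuum space is a conformal net.*

### Previous proofs

D'Antoni, Fredenhagen and Köster [DFK] constructed $V_1$ and left its positivity open. Weiner observed that their construction works at every level, and proved Theorem 1.

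He noted that the Fewster–Hollands inequality [FH] suggests a proof by a partition of unity. The obstacle is that the resulting unbounded operators neither commute nor have an evident common domain in $\pi$. He therefore passed to level 2 and cut a vector field into two nonsmooth pieces. This requires the Carpi–Weiner theory of the stress-energy tensor on nonsmooth functions [CW], which is Chapter 5 of the thesis. A direct integral decomposition then gives the other levels.

Del Vecchio, Iovieno and Tanimoto [DIT] extended positivity of translations to solitons. They use the Fewster–Hollands inequality and, again, nonsmooth vector fields.

Theorem 2 was proved for 4-regular nets in [CW], and in general in [W05] by commutator computations of Lüscher–Mack type. A proof through unitary vertex operator algebras is in [CKLW]. The proof of Theorem 3 in [W05] derives Virasoro relations for a compressed field and integrates them. It then uses Theorem 1, the classification of representations of Virasoro nets, and direct integrals.

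### What is new

The theorems are Weiner's; the proofs are the contribution. The key is the formula

$$V_1(\tau_a)=\operatorname*{s-lim}_{R\to\infty}\ \pi\big(e^{iaT(f_R)}\big),\qquad f_R=\chi(x/R)^2\,\partial_x, \tag{1}$$

valid in every representation. Here $\tau_a$ is a translation, $T$ is the stress-energy tensor, and $\chi$ is a smooth cutoff. The proof of (1) uses only products of unitaries. As a result, Theorem 1 needs no nonsmooth smearing, no addition of local unbounded operators in $\pi$, no detour through level 2, and no direct integrals.

Rescaling test functions is a familiar device in the vacuum representation; see [C99] and [K04, Lemma 11]. The additional observation here is that the error stays in a *fixed* local algebra, so the limit passes to $\pi$.

Our proofs of Theorems 2 and 3 use neither Lüscher–Mack relations, vertex algebras, nor the classification or integration of Virasoro modules. We do not treat the thesis's results on piecewise Möbius symmetry, or its Fourier-mode form of the splitting of $T$ along a subnet.

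## 2. Background

We use the following standard facts.

**Nets** [GF, FJ, GL]. A Möbius covariant net is irreducible and satisfies Haag duality, $\mathcal A(I)'=\mathcal A(I')$. The vector $\Omega$ is cyclic and separating for each $\mathcal A(I)$ (Reeh–Schlieder). The algebras of any family of subintervals covering $I$ generate $\mathcal A(I)$ (additivity).

**The group** [M]. $\mathrm{Diff}^+(S^1)$ is simple. Hence it is generated by the flows $\mathrm{Exp}(sf)$ of vector fields supported in intervals. We identify $f(\theta)\partial_\theta$ with the function $f$. Primes on functions and integrals refer to $\theta$.

**The stress-energy tensor in the vacuum** [GW, C04]. Let $L_0$ generate rotations and let $\mathcal D=\bigcap_k\operatorname{Dom}L_0^k$. There are operators $T(f)=\sum_n\hat f_nL_n$, for $f\in C^\infty(S^1)$, which preserve $\mathcal D$. They satisfy $L_n\Omega=0$ for $n\ge-1$ and, on $\mathcal D$,

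$$\|T(f)\psi\|\le \mathrm{const}\,\|f\|_{C^3}\|(1+L_0)\psi\|, \tag{2}$$

$$i[T(g),T(f)]=T(g'f-gf')+\frac{c}{24\pi}\int g\,(f'+f'''),\qquad c\ge0. \tag{3}$$

For real $f$, the operator $T(f)$ is essentially self-adjoint on every core of $L_0$, and $e^{isT(f)}$ represents $\mathrm{Exp}(sf)$. By Haag duality, it is affiliated with $\mathcal A(I)$ if $\operatorname{supp}f\subset I$.

**Covariance** [DFK]. Every representation has an inner implementation of level 1. This result, which is also an input to Weiner's proof, says nothing about the spectrum.

Identify $S^1$ with $\mathbb R\cup\{\infty\}$ by $x=-\cot(\theta/2)$. Put $\tau_ax=x+a$ and $\delta_Rx=Rx$, and use the same symbols for the lifts to $G$. Translations are generated by the vector field $t=\partial_x=1-\cos\theta$.

The next two lemmas are known. We include their proofs.

**Lemma 4** (Fewster–Hollands [FH]). *For smooth real $h$, $\;T(h^2)\ge-\frac{c}{12\pi}\int h'^2$.*

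*Proof.* For smooth $f>0$ put $Q(f)=\frac c{48\pi}\int(f'^2/f-f)$. We claim that

$$U(\gamma)\big(T(f)+Q(f)\big)U(\gamma)^*=T(\gamma_*f)+Q(\gamma_*f). \tag{4}$$

It suffices to treat a flow $\gamma=\mathrm{Exp}(sg)$. Write $f_s=\gamma_*f$. Two generators of the same projective one-parameter group differ by a scalar, so

$$e^{isT(g)}T(f)=(T(f_s)+r_s)\,e^{isT(g)}.$$

Take vacuum expectations and differentiate at $s=0$, using $T(f_s)\Omega\perp\Omega$. This gives

$$\dot r_0=\langle\Omega,i[T(g),T(f)]\Omega\rangle=\frac c{24\pi}\int g\,(f'+f''').$$

Since $\dot f_0=f^2(g/f)'$, integration by parts gives the same value for

$$\frac{d}{ds}Q(f_s)\Big|_{s=0}=\frac c{48\pi}\int(f'^2-2ff''-f^2)\,(g/f)'.$$

By the group law the two derivatives agree for all $s$. Thus $r_s=Q(f_s)-Q(f)$, which is (4).

Every $f>0$ equals $\gamma_*\lambda$ for some $\gamma$, where $\lambda=2\pi/\int f^{-1}$ is constant. So (4) and $L_0\ge0$ give $T(f)+Q(f)\ge-c\lambda/24$. By Cauchy–Schwarz $2\pi\lambda\le\int f$, whence $T(f)\ge-\frac c{48\pi}\int f'^2/f$. Take $f=h^2+\varepsilon$, note that $f'^2/f\le4h'^2$, and let $\varepsilon\to0$ on the core $\mathcal D$. ∎

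**Lemma 5** (see [K02, W06]). *Let $H$ and $P$ generate rotations and translations in a strongly continuous unitary representation of $G$. If $P\ge0$, or if $H$ is bounded below, then $H\ge0$.*

*Proof.* We have $2\partial_\theta=\partial_x+x^2\partial_x$. So on the Gårding domain, which is an invariant core for all generators, $2H=P+P^-$, where $P^-$ is the conjugate of $P$ by a half-turn. Hence $P\ge0$ implies $H\ge0$. If $H\ge-m$, conjugation by $\delta_R$ gives $RP+R^{-1}P^-\ge-2m$. Dividing by $R$ and letting $R\to\infty$ gives $P\ge0$. ∎

## 3. Proof of Theorem 1

Fix a real $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and put

$$f_R=\chi(x/R)^2\,\partial_x,\qquad I=(-3,3),\qquad J=\{|x|>1\}\cup\{\infty\}.$$

Since $t>0$ on $\operatorname{supp}\chi$, the function $f_1$ is the square of a smooth function on $S^1$. By Lemma 4, $T(f_1)\ge-C$ for some $C\geq 0$. As $\pi_I$ is normal,

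$$\pi_I(e^{iaT(f_1)})=e^{iaX}\quad\text{with}\quad X\ge-C .$$

First consider level 1, and write $V=V_1$.

**Step 1. Factor a small translation.** For $|a|\le1$, the diffeomorphism $\gamma=\mathrm{Exp}(-af_1)\circ\tau_a$ is the identity on $[-1,1]$. By Haag duality,

$$w(a):=e^{-iaT(f_1)}\,U(\tau_a)\in\mathcal A(J).$$

Define unitaries $z(a)\in\mathcal M$ by

$$V(\tau_a)\,z(a)=e^{iaX}\,\pi_J(w(a)). \tag{5}$$

Then $z$ is strongly continuous and $z(0)=1$.

We check, as in [DFK], that $z(a)$ is central. Let $N$ be an interval so short that each of $J\cup N$ and $I\cup\gamma N$ lies in an interval, and let $y\in\mathcal A(N)$. Computing in these two intervals in turn gives

$$\pi_N(y)\ \xrightarrow{\ \operatorname{Ad}\pi_J(w(a))\ }\ \pi_{\gamma N}\big(w(a)yw(a)^*\big)\ \xrightarrow{\ \operatorname{Ad}e^{iaX}\ }\ \pi_{\tau_aN}\big(U(\tau_a)yU(\tau_a)^*\big).$$

This is also the action of $V(\tau_a)$, so $z(a)$ commutes with $\pi_N(y)$. By additivity and normality, such operators generate $\mathcal M$.

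**Step 2. Dilate.** Fix $a\in\mathbb R$ and let $R\ge\max(1,|a|)$. Write (5) for $a/R$ and conjugate by $V(\delta_R)$. Since $V(\delta_R)\in\mathcal M$, it commutes with $z(a/R)$. We get

$$V(\tau_a)\,z(a/R)=e^{iaX_R}\,\pi_J(w_R), \tag{6}$$

where

$$X_R=R^{-1}V(\delta_R)XV(\delta_R)^*\ge-C/R,$$

$$w_R=U(\delta_R)\,w(a/R)\,U(\delta_R)^*\in\mathcal A(\delta_RJ)\subset\mathcal A(J).$$

**Step 3. Let $R\to\infty$.** Dilations fix $\Omega$, so for $y\in\mathcal A(J')$,

$$\|(w_R-1)y\Omega\|\le\|y\|\,\|(w(a/R)-1)\Omega\|\longrightarrow0 .$$

Hence $w_R\to1$ strongly. By normality the unitaries $\pi_J(w_R)$ tend to $1$ strongly. Also $z(a/R)\to1$. So (6) gives

$$e^{iaX_R}\longrightarrow V(\tau_a)\quad\text{strongly, for every }a.$$

This is (1), because $T(f_R)=R^{-1}U(\delta_R)T(f_1)U(\delta_R)^*$.

Write $V(\tau_a)=e^{iaP}$ and let $\phi\in C_c^\infty(-\infty,0)$. Fourier inversion and dominated convergence give $\phi(X_R)\to\phi(P)$ strongly. But $\phi(X_R)=0$ for large $R$. Thus $P\ge0$, and by Lemma 5 the rotation generator $H_1$ of $V_1$ is nonnegative.

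**Step 4. Other levels.** The unitaries $V_n(\rho_{n\alpha})$ and $V_1(\rho_\alpha)$ lie in $\mathcal M$ and implement the same automorphism of it. So they differ by a central one-parameter group $e^{i\alpha Z}$.

The spectral projection of $Z$ for $[-m,m]$ is central, so it reduces $V_n$ and $V_1$. On its range, the rotation generator $H_n$ of $V_n$ satisfies $nH_n=H_1+Z\ge-m$. By Lemma 5, $H_n\ge0$ there. Let $m\to\infty$. ∎

## 4. Proof of Theorem 2

We use locality in the following form. If $\operatorname{supp}f\subset I$, $y\in\mathcal A(I')$ and $\varphi,\psi\in\mathcal D$, then

$$\langle T(\bar f)\varphi,y\psi\rangle=\langle\varphi,yT(f)\psi\rangle. \tag{7}$$

From now on $I$ denotes an arbitrary interval.

Let $W=\{v:L_0v=2v,\ L_1v=0\}$. For $v\in W$ put $v_k=L_{-1}^kv/k!$. The norms $\|v_k\|$ grow polynomially, and the closed span $\mathcal H_v$ of the $v_k$ is Möbius invariant. For smooth complex $g$ put

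$$v(g)=\sum_{k\ge0}\hat g_{-2-k}\,v_k\in\mathcal D .$$

By (3), $L_{-2}\Omega\in W$ and $T(g)\Omega=(L_{-2}\Omega)(g)$.

The next lemma collects three standard consequences of Möbius symmetry. Part (c), due to Carpi, is needed only in §5.

**Lemma 6.**

(a) *The vectors $v(g)$ with $\operatorname{supp}g\subset I$ are dense in $\mathcal H_v$.*

(b) *Let $F(f)=\sum\hat f_nF_n$ be a stress-energy tensor of the net, or the difference of two. If $u,v\in W$ and $\langle v,F_0u\rangle=0$, then $\langle v(g),F(f)u(h)\rangle=0$ for all $f,g,h$.*

(c) *$\mathcal A(I)\Omega\cap\mathcal D$ is a core for $L_0$.*

*Proof.* A distribution with one-sided Fourier series is the boundary value of a holomorphic function. So it is zero if it vanishes on an interval. Applying this to $g\mapsto\langle\eta,v(g)\rangle$ proves (a).

For (b), we have $\langle v,F_nu\rangle=0$ for all $n$, by the hypothesis and the grading. Now $[L_{\pm1},F_n]=(\pm1-n)F_{n\pm1}$, and $L_1v_k$ is a multiple of $v_{k-1}$ (zero for $k=0$). Moving one factor $L_{-1}$ across $F_n$ therefore expresses $\langle v_j,F_nu_k\rangle$ through such terms with smaller $j+k$. All of them vanish by induction. Sum using (2).

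For (c), let $\eta$ be orthogonal to $(1+L_0)(\mathcal A(I)\Omega\cap\mathcal D)$, with components $\eta_k\in\ker(L_0-k)$. Take $y\in\mathcal A(I_0)$, where $\overline{I_0}\subset I$. Smooth averages of $e^{i\alpha L_0}y\Omega$ over small $\alpha$ lie in $\mathcal A(I)\Omega\cap\mathcal D$. So the distribution $\sum_{k\ge0}(1+k)\langle\eta_k,y\Omega\rangle e^{ik\alpha}$ vanishes near $0$, hence everywhere. By Reeh–Schlieder, every $\eta_k$ is zero. ∎

*Proof of Theorem 2.* Let $T$ and $\tilde T$ come from two extensions, and put $F=\tilde T-T$. Then $F_0=0$. Put $u=L_{-2}\Omega$ and $v=F_{-2}\Omega$, both in $W$. For real $f$ supported in $I$ and $g$ supported in $I'$, locality and Lemma 6(b) give

$$\langle T(f)v,v(g)\rangle=\langle v,T(f)F(g)\Omega\rangle=\langle v,F(g)u(f)\rangle=0 .$$

By Lemma 6(a), $\langle T(f)v,v\rangle=0$. Summing over a partition of unity gives $2\|v\|^2=\langle L_0v,v\rangle=0$.

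So $F(f)\Omega=0$ for all $f$. If $f$ is real and supported in $I$, then (7) shows that $F(f)\mathcal D$ is orthogonal to the dense space $\mathcal A(I')\Omega$. Hence $T=\tilde T$. The two extensions agree on flows, which generate the group. ∎

## 5. Proof of Theorem 3

Put $\mathfrak B=\bigvee_I\mathcal B(I)$, and let $e$ be the projection onto $\mathcal K=\overline{\mathfrak B\Omega}$. It commutes with $\mathfrak B$ and with the Möbius group. The restriction $\mathcal B|_{\mathcal K}$ is a Möbius covariant net.

Since $\Omega$ is separating, restriction to $\mathcal K$ is an isomorphism on each $\mathcal B(I)$. Together with Haag duality on $\mathcal K$, the separating property also gives $\mathcal B(I)=\mathfrak B\cap\mathcal A(I)$.

Put $u=eL_{-2}\Omega$ and $v=(1-e)L_{-2}\Omega$. These are orthogonal vectors of $W$, and

$$eT(f)\Omega=u(f),\qquad(1-e)T(f)\Omega=v(f).$$

The main point is that states in $\mathcal H_v$ carry no energy of $\mathcal B$, and so restrict to the vacuum on each $\mathcal B(I)$.

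**Step 1. Compress $T$.** For real $f$, let $S(f)$ be the closure of $eT(f)|_{\mathcal D\cap\mathcal K}$. It satisfies the bound (2), and $[L_0,S(f)]=iS(f')$. Also (2) and operator monotonicity of the square root give $\pm T(f')\le\mathrm{const}\,(1+L_0)$. These are the hypotheses of Nelson's commutator theorem [RS, Theorem X.37], so $S(f)$ is self-adjoint.

If $\operatorname{supp}f\subset I$, then (7) shows that $S(f)$ commutes with $\mathcal B(I')|_{\mathcal K}$. So it is affiliated with $\mathcal B(I)|_{\mathcal K}$. Let $Y_I(f)$ be the corresponding self-adjoint operator affiliated with $\mathcal B(I)$. It has the same spectrum as $S(f)$, and does not change when $I$ is enlarged.

**Step 2. Vectors of $\mathcal H_v$ are vacuum vectors for $\mathcal B$.** We claim that

$$\langle\xi,b\xi\rangle=\|\xi\|^2\langle\Omega,b\Omega\rangle\qquad(\xi\in\mathcal H_v,\ b\in\mathcal B(I)). \tag{8}$$

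By Möbius covariance we may take $I$ to be a bounded interval of $\mathbb R$. We also take $\|\xi\|=1$. Let $I_R=(-3R,3R)$ and $Y_R=Y_{I_R}(f_R)$, with $f_R$ as in §3. Since $T(f_R)\ge-C/R$, also $Y_R\ge-C/R$.

By Lemma 6(a), choose unit vectors $\xi_R=v(g_R)\to\xi$ with $\operatorname{supp}g_R\subset I_R'$. For $y\in\mathcal B(I_R)$, equation (7) gives

$$\langle\xi_R,y\xi_R\rangle=\langle\xi_R,yT(g_R)\Omega\rangle=\langle T(\bar g_R)\xi_R,y\Omega\rangle .$$

Take $y=\min(Y_R,m)$ and let $m\to\infty$. The mean of $Y_R$ in the state $\xi_R$ is then $\langle v(g_R),T(g_R)u(f_R)\rangle$, which is zero by Lemma 6(b). So the mean of $|Y_R|$ is at most $2C/R$, and

$$\|(e^{-iaY_R}-1)\xi_R\|^2\le4|a|C/R. \tag{9}$$

Write $b(a)=U(\tau_a)bU(\tau_a)^*$. For fixed $a$ and large $R$ we have $e^{iaY_R}be^{-iaY_R}=b(a)$. It suffices to check this on $\mathcal K$. There Trotter's formula [RS, Theorem VIII.31] applies to $S(f_R)=S(t)-S(t-f_R)$. The operator $S(t)$ generates translations, and $S(t-f_R)$ commutes with $b(s)|_{\mathcal K}$ for $|s|\le|a|$.

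With (9), letting $R\to\infty$ gives $\langle\xi,b(a)\xi\rangle=\langle\xi,b\xi\rangle$.

As $a\to\infty$, $U(\tau_a)$ tends weakly to the projection onto $\mathbb C\Omega$ [HM]. So for $y_1,y_2\in\mathcal A(I)$ and large $a$,

$$\langle y_1\Omega,b(a)y_2\Omega\rangle=\langle y_2^*y_1\Omega,U(\tau_a)b\Omega\rangle\longrightarrow\langle y_1\Omega,y_2\Omega\rangle\langle\Omega,b\Omega\rangle .$$

Thus $b(a)\to\langle\Omega,b\Omega\rangle1$ weakly, which proves (8).

**Step 3. The off-diagonal part of $T(f)$ is an intertwiner.** Let $f$ be real and supported in $I$. By (8), for each interval $N$ the map $b\Omega\mapsto b\,v(f)$, $b\in\mathcal B(N)$, extends to a bounded operator $E$ defined on $\mathcal K$. By Reeh–Schlieder, nested intervals give the same $E$, so all intervals do. Thus $Eb|_{\mathcal K}=bE$ for all local $b$ in $\mathcal B$.

For $\varphi\in\mathcal D$, equation (7) gives $\langle T(f)(1-e)\varphi,\psi\rangle=\langle\varphi,E\psi\rangle$ for $\psi\in\mathcal B(I')\Omega$. By density this holds for all $\psi\in\mathcal K$. Hence $(1-e)T(f)=E$ on $\mathcal D\cap\mathcal K$. Taking closures,

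$$T(f)\psi=S(f)\psi+E\psi\qquad(\psi\in\operatorname{Dom}S(f)). \tag{10}$$

**Step 4. Integrate.** Put $Y=Y_I(f)$. Take $b\in\mathcal B(I)$ such that $b_s=e^{isY}be^{-isY}$ is $C^1$ in norm; such $b$ are strongly dense. Then $b_s$ preserves $\operatorname{Dom}Y$, and $\dot b_s=i[Y,b_s]$. By (10) and the intertwining property of $E$,

$$i[T(f),b_s]\Omega=\dot b_s\Omega .$$

All operators here commute with $\mathcal A(I')$, so the identity holds on $\mathcal A(I')\Omega$. By Lemma 6(c) this is a core for $T(f)$. Hence $b_s$ preserves $\operatorname{Dom}T(f)$, and $i[T(f),b_s]=\dot b_s$ there. Therefore $e^{-isT(f)}b_se^{isT(f)}$ is constant in $s$.

This shows that $e^{-iY}e^{iT(f)}$ commutes with $\mathcal B(I)$. We may enlarge $I$ to contain any given sufficiently short interval, so additivity gives $e^{-iY}e^{iT(f)}\in\mathfrak B'$. Such flows generate $\mathrm{Diff}^+(S^1)$. So every $U(\gamma)$ factors into unitaries as

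$$U(\gamma)=y_\gamma\,y'_\gamma,\qquad y_\gamma\in\mathfrak B,\quad y'_\gamma\in\mathfrak B'.$$

In particular $U(\gamma)$ normalizes $\mathfrak B$, and maps $\mathcal B(I)=\mathfrak B\cap\mathcal A(I)$ onto $\mathcal B(\gamma I)$.

Put $U_{\mathcal K}(\gamma)=y_\gamma|_{\mathcal K}$. The factor $y_\gamma$ is unique up to the centre of $\mathfrak B$, and $\mathfrak B$ is irreducible on $\mathcal K$. So $U_{\mathcal K}$ is a projective representation. It acts on the local algebras as $U$ does, and so has the required covariance and locality.

Irreducibility also makes $ey'_\gamma|_{\mathcal K}$ a scalar $\lambda_\gamma$. Thus

$$eU(\gamma)|_{\mathcal K}=\lambda_\gamma\,U_{\mathcal K}(\gamma).$$

This shows that $U_{\mathcal K}$ extends the Möbius representation on $\mathcal K$. If $\gamma_k\to\mathrm{id}$, choose phases so that $U(\gamma_k)\to1$ strongly. Then $\lambda_{\gamma_k}U_{\mathcal K}(\gamma_k)\to1$ strongly and $|\lambda_{\gamma_k}|\to1$. So $U_{\mathcal K}$ is continuous. ∎

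## References

- [C99] S. Carpi, Quantum Noether's theorem and conformal field theory: a study of some models, *Rev. Math. Phys.* 11 (1999).
- [C04] S. Carpi, On the representation theory of Virasoro nets, *Commun. Math. Phys.* 244 (2004).
- [CKLW] S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, From vertex operator algebras to conformal nets and back, *Mem. Amer. Math. Soc.* 254 (2018).
- [CW] S. Carpi, M. Weiner, On the uniqueness of diffeomorphism symmetry in conformal field theory, *Commun. Math. Phys.* 258 (2005).
- [DFK] C. D'Antoni, K. Fredenhagen, S. Köster, Implementation of conformal covariance by diffeomorphism symmetry, *Lett. Math. Phys.* 67 (2004).
- [DIT] S. Del Vecchio, S. Iovieno, Y. Tanimoto, Solitons and nonsmooth diffeomorphisms in conformal nets, *Commun. Math. Phys.* 375 (2020).
- [FH] C. J. Fewster, S. Hollands, Quantum energy inequalities in two-dimensional conformal field theory, *Rev. Math. Phys.* 17 (2005).
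- [FJ] K. Fredenhagen, M. Jörß, Conformal Haag–Kastler nets, pointlike localized fields and the existence of operator product expansions, *Commun. Math. Phys.* 176 (1996).
- [GF] F. Gabbiani, J. Fröhlich, Operator algebras and conformal field theory, *Commun. Math. Phys.* 155 (1993).
- [GL] D. Guido, R. Longo, The conformal spin and statistics theorem, *Commun. Math. Phys.* 181 (1996).
- [GW] R. Goodman, N. R. Wallach, Projective unitary positive-energy representations of Diff(S¹), *J. Funct. Anal.* 63 (1985).
- [HM] R. Howe, C. C. Moore, Asymptotic properties of unitary representations, *J. Funct. Anal.* 32 (1979).
- [K02] S. Köster, Conformal transformations as observables, *Lett. Math. Phys.* 61 (2002).
- [K04] S. Köster, Local nature of coset models, *Rev. Math. Phys.* 16 (2004).
- [M] J. Milnor, Remarks on infinite-dimensional Lie groups, in *Relativity, Groups and Topology II*, North-Holland, 1984.
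- [RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I and II, Academic Press.
- [W05] M. Weiner, *Conformal covariance and related properties of chiral QFT*, PhD thesis, Roma "Tor Vergata", 2005; arXiv:math/0703336.
- [W06] M. Weiner, Conformal covariance and positivity of energy in charged sectors, *Commun. Math. Phys.* 265 (2006).
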